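\documentclass[reqno,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate,amsmath,amssymb,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\R}{{\mathbb{R}}}
\newcommand{\fd}{\operatorname{fd}}
\newcommand{\cj}{^{\mathrm{conj}}}
\newcommand{\sing}{_{\mathrm{sing}}}
\newcommand{\sA}{{\mathcal{A}}}
\newcommand{\sB}{{\mathcal{B}}}
\newcommand{\sC}{{\mathcal{C}}}
\newcommand{\sD}{{\mathcal{D}}}
\newcommand{\sF}{{\mathcal{F}}}
\newcommand{\sG}{{\mathcal{G}}}
\newcommand{\sK}{{\mathcal{K}}}
\newcommand{\sT}{{\mathcal{T}}}
\newcommand{\sW}{{\mathcal{W}}}
\newcommand{\sX}{{\mathcal{X}}}
\newcommand{\sY}{{\mathcal{Y}}}
\newcommand{\sZ}{{\mathcal{Z}}}
\newcommand{\tZ}{\widetilde{\mathcal{Z}}}
\newcommand{\fa}{{\mathfrak{a}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
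\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Which Sets Are Sets of Segre-Degenerate Points?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Segre-degenerate, Segre variety, semianalytic, noncoherent}
\subjclass[2020]{32C07 (Primary), 32B20, 14P15, 32V40 (Secondary)}

\begin{document}

\begin{abstract}
Lebl proved that the Segre-degenerate points of a $d$-dimensional real-analytic
subvariety $X$ of $\C^n$ form a closed semianalytic set, locally contained in a
complex subvariety of dimension at most $d-n-1$. We prove the converse: every
such germ occurs, with $X$ irreducible and of pure dimension. We then treat the
sets $X_{[k]}$ where the Segre variety has dimension at least $k$. We give the
sharp bound on their dimension, characterize the germs of each degeneracy locus
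$X_{[k]}\setminus X_{[k+1]}$ at its own points, and characterize the
semialgebraic flags that occur as $(X_{[k]})_k$. An example shows that general
semianalytic flags are subject to a further, transcendental, obstruction.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Freezing the conjugate variables in the equations of a real-analytic set
produces a complex variety, the Segre variety. This construction has been basic
to CR geometry since the work of Webster~\cite{Webster} and
Diederich--Forn\ae ss~\cite{DF}. On singular sets the dimension of the Segre
variety can jump, and arguments that work for submanifolds break down at the
jumps. See, for instance, Burns--Gong~\cite{BG},
Adamus--Randriambololona--Shafikov~\cite{ARS},
Pinchuk--Shafikov--Sukhov~\cite{PSS}, Lebl--Mernik~\cite{LM}, and
Lamel--Lebl~\cite{LL}. Our subject is the shape of the set where the jumps
take place.

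Let $X$ be a real-analytic subvariety of an open subset of $\C^n$, of dimension
$d$, where $0<d<2n$. If the components of $\rho(z,\bar z)$ generate the ideal of
the germ $(X,q)$, the \emph{Segre variety} $\Sigma_qX$ is the germ at $q$ of
$\{z:\rho(z,\bar q)=0\}$. Put
\[
s_X(q)=\dim\Sigma_qX,\qquad X_{[k]}=\{q: s_X(q)\ge k\},\qquad m=\max\{d-n,0\},
\]
with $s_X=-1$ off $X$. The number $m$ is the value of $s_X$ on a real
$d$-plane in general position. We call the points of $X_{[n]}$
\emph{Segre-degenerate}.

Lebl~\cite{Lebl} proved that each $X_{[k]}$ is closed and semianalytic. He also
proved that $X_{[n]}$ is locally contained in a complex subvariety of dimension
at most $d-n-1$, and is itself such a subvariety when $X$ is
coherent.\footnote{Some statements in the arXiv version of \cite{Lebl} have
$n-d-1$. The proof there gives $d-n-1$.} He gave hypersurfaces in $\C^3$ for
which $X_{[3]}$ is a point, half of a complex line, and a real line. We show
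first that there are no further local restrictions on $X_{[n]}$.

\begin{thm}\label{thm:top}
Let $n<d<2n$, and let $S$ be the germ of a set at $p\in\C^n$.
\begin{enumerate}[(i)]
\item $S=X_{[n]}$ for some real-analytic germ $X$ of dimension $d$ if and only if
$S$ is closed, semianalytic, and contained in a complex-analytic germ of
dimension at most $d-n-1$. In that case $X$ can be chosen irreducible at $p$ and
of pure dimension $d$.
\item $S=X_{[n]}$ for some coherent $X$ of dimension $d$ if and only if $S$ is a
complex-analytic germ of dimension at most $d-n-1$.
\end{enumerate}
\end{thm}

Thus the Segre-degenerate sets of irreducible hypersurfaces are, as germs,
exactly the closed semianalytic subsets of complex varieties of codimension two.
Remark~\ref{rem:global} gives a version on pseudoconvex domains.

Next we extend the bound of \cite{Lebl} from $k=n$ to every $k$. The set
$X_{[k]}$ may contain open parts of $X^{\phantom{*}}$ of dimension $d$, for
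example when $X$ is complex, and these must be set aside. Let $E_k$ be the set
of points at which $X_{[k]}$ has dimension $d$. It is always empty for $k=n$.

\begin{thm}\label{thm:bound}
Let $X$ be a real-analytic subvariety of dimension $d$, and let $0\le k\le n$.
\begin{enumerate}[(i)]
\item If $s_X(p)=k$, then the germ of $X_{[k]}\setminus E_k$ at $p$ is contained
in a complex-analytic germ of dimension at most $d-k-1$.
\item $\dim(X_{[k]}\setminus E_k)\le\min\{2(d-k-1),\,d-1\}$. This bound is
attained whenever $m<k\le\min\{n,d-1\}$.
\end{enumerate}
\end{thm}

For $k<n$ another restriction appears. If $X$ contains a set, then it contains
the \emph{Zariski closure} of that set, the smallest real-analytic germ
containing it, and the Zariski closure has Segre varieties of its own. Our main
result prescribes all the sets $X_{[k]}$, $k>m$, at once.

\begin{thm}\label{thm:flag}
Let $S_{m+1}\supset\dots\supset S_n\supset S_{n+1}=\emptyset$ be germs at $p$ of
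closed semianalytic sets, and let $Z$ be the Zariski closure of $S_{m+1}$.
Consider the following conditions.
\begin{enumerate}
\item[\textup{(A)}] $\dim Z\le d$, and $Z_{[k]}\subset S_k$ for $m<k\le n$.
\item[\textup{(B$_k$)}] $S_k\setminus Z_{[k]}$ is contained in a complex-analytic
germ of dimension at most $d-k-1$.
\end{enumerate}
If \textup{(A)} and all \textup{(B$_k$)} hold, then there is a real-analytic germ
$X$ of dimension $d$ with $X_{[k]}=S_k$ for $m<k\le n$. Conversely, if such an
$X$ exists, then \textup{(A)} holds, and \textup{(B$_k$)} holds whenever $S_k$ is
semialgebraic or $S_{k+1}$ is empty.
\end{thm}

For semialgebraic flags the conditions are therefore necessary and sufficient.
With no algebraicity assumption, we obtain a complete local description of each
degeneracy locus.

\begin{cor}\label{cor:level}
Let $m<k\le n$. Let $S\ni p$ be a semianalytic germ at $p$ of dimension less than
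$d$, with Zariski closure $Z$. Then $S$ is the germ of $\{q:s_X(q)=k\}$ for some
$X$ of dimension $d$ if and only if $S$ is closed, $S$ lies in a
complex-analytic germ of dimension at most $d-k-1$, $Z_{[k]}\subset S$, and
$Z_{[k+1]}=\emptyset$.
\end{cor}

When $2k\ge d$, the two conditions on $Z$ follow from the others, because then
$s_Z\le d-k-1<k$.

One would like to characterize all semianalytic flags by replacing (B$_k$) with
its version at the points of $S_k\setminus S_{k+1}$, which is necessary by
Theorem~\ref{thm:bound}. The resulting statement is false
(Example~\ref{ex:notsuff}), while (B$_k$) itself is not necessary in general
(Example~\ref{ex:notnec}). We do not have a necessary and sufficient condition
for arbitrary semianalytic flags. Also, the variety built for
Theorem~\ref{thm:flag} is in general neither irreducible nor of pure dimension.

We borrow several ideas. Applying the rank theorem to the projection of the
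complexification, and using Osgood's map to make examples, follows
Adamus--Shafikov~\cite{AS}; see also \cite{LL}. Using the normalization to
separate the branches of the complexification follows \cite{Lebl}. Inequalities
are converted into one equation with the polynomials of Pecker~\cite{Pecker},
who sharpened results of Motzkin and of Andradas--Gamboa on projections of real
algebraic sets. Irreducibility is obtained with the help of Tougeron's implicit
function theorem~\cite{Tougeron}.

Tools are collected in \S~\ref{sec:prelim}, and the restrictions on $X_{[k]}$ are
proved in \S~\ref{sec:nec}. Theorem~\ref{thm:top} is proved in \S~\ref{sec:coh}
for coherent varieties and in \S~\ref{sec:top} in general. The construction for
$k<n$ is in \S~\ref{sec:flag}. The examples, including those showing that
Theorem~\ref{thm:bound} is sharp, are in \S~\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

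Dimension is real for real sets and complex for complex sets, and a set of
negative dimension is empty. We pass freely between germs and small
representatives. On $\C^n\times\C^n$ we use coordinates $(z,\xi)$, and we put
\[
\iota(z)=(z,\bar z),\qquad \sigma(z,\xi)=(\bar\xi,\bar z),\qquad \pi(z,\xi)=\xi .
\]
A real-analytic function and its complexification are denoted by the same
letter. For holomorphic $f$ we write $\bar f(\xi)=\overline{f(\bar\xi)}$, and
$V\cj=\{\bar z:z\in V\}$. The complexification $\sX_q$ of $(X,q)$ is the smallest
complex germ at $\iota(q)$ containing $\iota(X)$. It has the same dimension as
$(X,q)$, and its irreducible components correspond to those of $(X,q)$.

If a complex space $A$ is mapped to $\C^n\times\C^n$, then $\fd_yA$ denotes the
dimension at $y$ of the fiber of $\pi$ on $A$. Thus
$s_X(q)=\fd_{\iota(q)}\sX_q$, and $s_{X\cup Y}=\max\{s_X,s_Y\}$. We use the
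following standard facts; see \cite[Chapter V]{Loj}.
\begin{enumerate}[(F1)]
\item The points where the fibers of a holomorphic map have dimension at least
$k$ form a closed analytic set.
\item If $\pi(A)$ lies in a complex variety $W$, then
$\dim_yA\le\fd_yA+\dim W$.
\item (Rank theorem.) If $A$ has pure dimension and $\fd A\equiv k$, then $\pi$
maps each germ of $A$ into a complex germ of dimension $\dim A-k$.
\item The image of a finite holomorphic map $A\to\C^n\times\C^n$ is analytic. Its
dimension and fiber dimension at a point are the maxima of those of $A$ at the
points above.
\end{enumerate}
Call a subset of $\C^\nu$ \emph{thin} if it lies in a countable union of complex
submanifolds of positive codimension. A thin set meets $\R^\nu$ in a null set.
For a holomorphic map $A\to\C^\nu$, the fibers over points outside a thin set
have dimension at most $\dim A-\nu$. If $A$ is a manifold, the critical values
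form a thin set.

From \cite{BM} we use the \L ojasiewicz inequality and two more facts. A
semianalytic germ has the same dimension as its Zariski closure. A closed
semianalytic germ is a finite union of sets $\{g_1\ge0,\dots,g_l\ge0\}$ with the
$g_j$ real-analytic.

Let $1\le r<n$, and let $V_0$ be a nonempty complex germ at $0$ of dimension at
most $n-r-1$. Take $f=(f_0,\dots,f_r)$ to be generic linear combinations of
generators of the ideal of $V_0$. Then $f^{-1}(0)$ has dimension $n-r-1$, and $f$
has rank $r+1$ at the generic point of each component of $V_0$. We say that $f$
is \emph{adapted} to $V_0$. Let $z'$ denote the last $n-r-1$ coordinates. After a
linear change of coordinates, $F=(f,z')$ is finite. It maps arbitrarily small
connected neighborhoods $U$ of $0$ onto balls centered at $0$ as a branched
covering, of some degree $\mu$. For $q\in U\cap f^{-1}(0)$ put
$\Lambda_q=\{z'=q'\}$. The zero of $f|_{\Lambda_q}$ at $q$ has multiplicity at
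most $\mu$, so
\begin{equation}\label{eq:mult}
|f(z)|\ge c_q|z-q|^\mu\qquad\text{for $z\in\Lambda_q$ near $q$, with } c_q>0 .
\end{equation}

The next lemma is due to Pecker~\cite{Pecker}. We include the short proof.

\begin{lemma}\label{lem:pecker}
For each $l$ there is a real polynomial $P(\gamma_1,\dots,\gamma_l,\tau)$, monic in
$\tau$, such that $P(0,\tau)$ is a power of $\tau$ and the following hold for
$\gamma\in\R^l$. If some $\gamma_j<0$, then $P(\gamma,\cdot)$ has no real root. If
all $\gamma_j\ge0$, then all its roots are real. On $\{\gamma_j>0\text{ for all }j\}$
it has a real root that is analytic in $\gamma$.
\end{lemma}

\begin{proof}
Put $H_1(\gamma_1,u)=u-\gamma_1$ and
$H_{l+1}(\gamma,u)=H_l\bigl(b,(u-s)^2\bigr)$, where $s=\sum\gamma_j$ and
$b_i=\gamma_{i+1}(\gamma_1+\dots+\gamma_i)$. Note that
$2\sum b_i=s^2-\sum\gamma_j^2$. We claim that all roots of $H_l(\gamma,\cdot)$ lie
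in $[0,2\sum\gamma_j]$ if all $\gamma_j\ge0$, and that no root lies in
$[0,\infty)$ otherwise. This is clear for $l=1$. The roots of $H_{l+1}$ are
$s\pm\sqrt v$, where $H_l(b,v)=0$, so the first claim follows by induction.

Suppose $H_{l+1}$ has a root $u\ge0$. By induction all $b_i\ge0$, and
$(u-s)^2\le s^2-\sum\gamma_j^2$. Since all $b_i\ge0$, no two $\gamma_j$ have
opposite signs. If one were negative, we would get $s<0$ and $|u-s|<|s|$, hence
$u<0$. This proves the second claim. When all $\gamma_j>0$, choosing the plus sign
at each step gives a positive analytic root. Take
$P(\gamma,\tau)=H_l(\gamma,\tau^2)$.
\end{proof}

We also need to cut all the fibers of a map properly with a single equation.

\begin{lemma}\label{lem:cut}
Let $A$ be a locally closed complex subvariety of an affine space, and let
$x\colon A\to\C^\nu$ be holomorphic with discrete fibers. Let $\varphi$ be a
holomorphic map on $A$ with fibers of dimension at most $j$. Let
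$E,\phi_1,\dots,\phi_s$ be holomorphic on $A$, where the $\phi_i$ have no common
zero. Fix $D\ge\dim A$. For almost all real polynomials $a_1,\dots,a_s$ of degree
at most $D$, the fibers of $\varphi$ on $\{E+\sum a_i(x)\phi_i=0\}$ have dimension
at most $\max\{j-1,0\}$.
\end{lemma}

\begin{proof}
Assume $j\ge1$, and allow complex coefficients, $a\in\C^K$. Let
$\sB\subset A\times\C^K$ consist of the pairs $(y,a)$ such that
$E+\sum a_i(x)\phi_i$ vanishes on a $j$-dimensional component $\Gamma$ of the germ
at $y$ of the fiber of $\varphi$. Applying (F1) to the map $(\varphi,a)$ on the
zero set shows that $\sB$ is analytic.

Fix $y$ and one of the finitely many $\Gamma$. Some $\phi_i$ is nonzero at $y$,
and some coordinate $x_h$ is nonconstant on $\Gamma$. The functions
$\phi_i,x_h\phi_i,\dots,x_h^D\phi_i$ are then linearly independent on $\Gamma$. So
the fiber of $\sB$ over $y$ has codimension at least $D+1$ in $\C^K$. Hence
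$\dim\sB<K$, and the projection of $\sB$ to $\C^K$ is thin.
\end{proof}

With $\varphi$ constant, the lemma bounds the dimension of the zero set itself.

\section{Restrictions on the sets $X_{[k]}$}\label{sec:nec}

\begin{lemma}\label{lem:D}
Let $X$ have dimension $d$, and let $p\in X$. There is a complex germ
$\sD\subset\sX_p$ of dimension at most $d-1$ that contains
$\iota(X_{[k]}\setminus E_k)$ near $\iota(p)$, and each of whose irreducible
components has fiber dimension at least $k$ at every point.
\end{lemma}

\begin{proof}
Take a $\sigma$-invariant representative $\sX$ of $\sX_p$ whose real points are
$\iota(X)$. Let $\sF=\{y:\fd_y\sX\ge k\}$, and let $\sG$ be the union of the
$d$-dimensional components of $\sF$. These are components of $\sX$. Let $\sK$ be
the union of $\sX\sing$ and the other components of $\sF$, and put
$\sD=\{y\in\sK:\fd_y\sK\ge k\}$. Then $\dim\sD\le d-1$. Every component of a fiber
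of $\sK$ that has dimension at least $k$ lies in $\sD$, so $\fd\sD\ge k$
everywhere. The same holds on each component of $\sD$, first off the other
components and then everywhere by (F1).

Let $q\in X_{[k]}$ with $\iota(q)\notin\sD$. We show that $q\in E_k$. Some
irreducible component $Y$ of $(X,q)$ has a complexification $\sY\subset\sX$ whose
fiber has a component $\Gamma$ of dimension at least $k$. Now $\Gamma\subset\sF$
and $\Gamma\not\subset\sK$, so $\sY$ contains points of $\sG\setminus\sX\sing$
arbitrarily near $\iota(q)$. As $\sY$ is irreducible, $\sY\subset\sG$ and
$\sY\not\subset\sX\sing$. Therefore $\iota(Y)$ also contains points of
$\sG\setminus\sX\sing$ arbitrarily near $\iota(q)$. Near each of them, $X$ is a
$d$-dimensional manifold with complexification $\sG$, so $s_X\ge k$ on it. Thus
$q\in E_k$.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem~\ref{thm:bound}]
If $s_X(p)=k$, then $\fd\sX\le k$ near $\iota(p)$. Each component of $\sD$ then has
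constant fiber dimension $k$. By (F3), $\pi(\sD)$ lies in a complex germ of
dimension at most $d-k-1$. Conjugation gives (i).

Since $E_l\subset E_k$ for $l\ge k$, applying (i) to each level set of $s_X$ gives
\begin{equation}\label{eq:cover}
X_{[k]}\setminus E_k\ \text{ lies in countably many complex manifolds of
dimension}\le d-k-1 .
\end{equation}
The bound $2(d-k-1)$ follows. The bound $d-1$ holds by the definition of $E_k$.
\end{proof}

\begin{proof}[Proof of the converse part of Theorem~\ref{thm:flag}]
Since $Z\subset X$, condition (A) holds. Every point of $E_k$ is a limit of points
near which $X=X_{[k]}$, and hence $X=Z$. As $Z_{[k]}$ is closed,
$E_k\subset Z_{[k]}$. It therefore suffices to place $S_k\setminus E_k$ in a
complex germ of dimension at most $d-k-1$. If $S_{k+1}=\emptyset$, use
Theorem~\ref{thm:bound}(i).

If $S_k$ is semialgebraic, we use the algebraicity of holomorphic closures
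(compare \cite{AR}). The set $S_k\setminus E_k$ is a finite union of connected Nash
manifolds. By \eqref{eq:cover} and Baire's theorem, on an open part of each of
them the forms $dz_1,\dots,dz_n$ have complex rank at most $d-k-1$. The $z_j$
restrict to algebraic functions on the manifold, so they generate a field of
transcendence degree at most $d-k-1$ over $\C$. The manifold thus lies in a
complex algebraic variety of at most that dimension.
\end{proof}

\section{Coherent varieties}\label{sec:coh}

The necessity of the conditions in Theorem~\ref{thm:top} is the theorem of
\cite{Lebl}. The empty germ is realized by a real $d$-plane in general position.
So in this section and the next, $S$ is nonempty, $p=0$, and $r=2n-d$. Then
$1\le r<n$ and $d-n-1=n-r-1$. We use the notation $f$, $F$, $U$, $\mu$, $\Lambda_q$
of \S~\ref{sec:prelim}. The following lemma supplies real points.

\begin{lemma}\label{lem:real}
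Let $f(q)=0$ and $a_1,\dots,a_r\in[1,2]$. Let $\eta_1,\dots,\eta_r$ be continuous
functions with values in $[-\frac12,\frac12]$, defined at the points of
$\Lambda_q$ near $q$ where $f_0\ne0$ and all $|f_j|\le2|f_0|$. Then the system
$|f_j/f_0|^2=a_j+\eta_j$, $1\le j\le r$, has solutions in $\Lambda_q$ arbitrarily
near $q$.
\end{lemma}

\begin{proof}
Take a small neighborhood of $q$ in $\Lambda_q$ that $f$ maps onto a ball as a
branched covering. For small $\varepsilon>0$, the map
$\bigl(f_0,(|f_j/f_0|^2)_j,(\arg(f_j/f_0))_j\bigr)$ sends a relatively compact open
subset $O$ of this neighborhood properly onto
\[
\{|w-\varepsilon|<\varepsilon/2\}\times(\tfrac14,3)^r\times(-1,1)^r .
\]
It is a holomorphic branched covering followed by a diffeomorphism, so its degree
is nonzero. Subtracting $t\eta_j$, $0\le t\le1$, from the middle components
creates no preimage of $(\varepsilon,a,0)$ on $\partial O$. So there is a preimage
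in $O$ when $t=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}(ii)]
Let $f$ be adapted to $S$. Let $\psi$ be the vector of $(\mu+1)$st powers of
generators of the ideal of $S$. For Hermitian forms $H_j$ put
\[
N_j=|f_j|^2-|f_0|^2+H_j(\psi),\quad 1\le j\le r,\qquad X=\{N=0\}.
\]
Let $\sX$ be the complex zero set of $N$. It contains
$\sB=(S\times\C^n)\cup(\C^n\times S\cj)$, which has dimension at most $d-1$ and is
the common zero set of the products $\psi_i(z)\bar\psi_j(\xi)$. By Sard's theorem,
for almost all $H$ the rank of $dN$ is $r$ on $\sX\setminus\sB$. On $S\times\C^n$
we have $d_zN_j=\bar f_j(\xi)\,df_j-\bar f_0(\xi)\,df_0$. So the rank is also $r$ at
the generic point of each component of $S\times\C^n$, and by symmetry of $\sB$.
Thus $N$ defines a $d$-dimensional complete intersection that is regular in
codimension one. It is therefore normal, and in particular reduced and locally
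irreducible.

Off $S$, the set $X$ is a $d$-dimensional manifold. At $q\in S$, \eqref{eq:mult}
gives $H_j(\psi)=o(|f|^2)$ on $\Lambda_q$. By Lemma~\ref{lem:real}, $q$ is a limit
of points of $X\setminus S$. So $X$ has dimension $d$ at each point, and $\sX$ is
its complexification at each point. Hence $N$ generates the ideal of $X$
everywhere, and $X$ is coherent. Finally, $N(\cdot,\bar q)\equiv0$ for $q\in S$,
while $\partial N(q)\neq0$ for $q\in X\setminus S$. So $X_{[n]}=S$.
\end{proof}

\section{Prescribing the Segre-degenerate points}\label{sec:top}

Put $V=f^{-1}(0)\subset U$. We begin with a set
$S=\{z\in V:g_1\ge0,\dots,g_l\ge0\}$, where the complexifications of the $g_j$ are
holomorphic and bounded on $U\times U\cj$. Let
\[
\gamma_j=\kappa\bigl(g_j^{2\mu+1}+\varepsilon_j|f|^2\bigr),\qquad 0<\varepsilon_j<1 .
\]
Take $P$ from Lemma~\ref{lem:pecker}. Choose $\kappa>0$ so small that the roots
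$\tau_\nu$ of $P(\gamma,\cdot)$ satisfy $|\tau_\nu|\le\frac12$ on $U\times U\cj$.
For $a\in(1,2)^r$ put
\begin{equation}\label{eq:NG}
N_j=|f_j|^2-a_j|f_0|^2\quad(1\le j<r),\qquad
G=\prod_\nu\bigl(|f_r|^2-(a_r+\tau_\nu)|f_0|^2\bigr).
\end{equation}
Being symmetric in the roots, $G$ is real-analytic and real-valued. Let
$Y=\{N_1=\dots=N_{r-1}=G=0\}$.

\begin{prop}\label{prop:top}
For almost all $\varepsilon$ and then almost all $a$, the set $Y$ contains $V$,
the set $Y\setminus V$ is empty or of pure dimension $d$, and its closure meets
$V$ exactly in $S$. Moreover, $s_Y=n$ on $S$ and $s_Y\le d-n$ elsewhere.
\end{prop}

\begin{proof}
We have $Y\cap\{f_0=0\}=V$. At a point of $Y\setminus V$ some root $\tau_\nu$ is
real. So $Y\setminus V$ lies in
$\Omega=\{f_0\ne0,\ \gamma_1\ge0,\dots,\gamma_l\ge0\}$. Apply Sard's theorem to
each subfamily of the functions $g_j^{2\mu+1}/|f|^2$. For almost all $\varepsilon$
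it shows that $\Omega$ is a $2n$-dimensional manifold with corners. On $\Omega$
all roots are real, and when listed in increasing order they are continuous and
subanalytic. The set $Y\setminus V$ is the union of the fibers over $a$ of the
maps
\[
\bigl(|f_1/f_0|^2,\dots,|f_{r-1}/f_0|^2,\ |f_r/f_0|^2-\tau_\nu\bigr)\colon\Omega\to\R^r .
\]
By Hardt's triviality theorem \cite[Chapter 9]{vdD}, applied on countably many
relatively compact balls, these maps are trivial over a neighborhood of almost
every $a$. Their fibers over such $a$ are empty or of pure dimension $2n-r=d$.

Near a point of $V\setminus S$ some $\gamma_j$ is negative. There $Y=V$, and
$s_Y=d-n-1$. If $q\in S$, then $g_j^{2\mu+1}\ge-C|z-q|^{2\mu+1}$. By
\eqref{eq:mult}, all $\gamma_j$ are then positive on $\Lambda_q\setminus\{q\}$ near
$q$. Lemma~\ref{lem:real}, with $\eta_r=\tau_1$ and the other $\eta_j$ zero, shows
that $q$ is a limit of points of $Y\setminus V$.

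Let $q\in Y\setminus V$, so that all $f_j(q)\ne0$. The equations
$N_j(z,\bar q)=0$ define $F^{-1}(L)$, where $L$ is a linear subspace of dimension
$n-r+1$ on which the coordinates corresponding to $f_0$ and $f_r$ are
independent. Each irreducible component of $F^{-1}(L)$ maps onto $L\cap F(U)$, so
it contains a point where $f_0=0$ and $f_r\neq0$. At such a point
$G(z,\bar q)\ne0$. Hence $s_Y(q)\le n-r=d-n$.

Finally, let $q\in S$. The complexification $\sY_q$ has dimension $d$. The variety
\[
\bigl\{(z,\xi,\tau):\ P(\gamma,\tau)=0,\ N_1=\dots=N_{r-1}=0,\
f_r(z)\bar f_r(\xi)=(a_r+\tau)f_0(z)\bar f_0(\xi)\bigr\}
\]
maps finitely onto the complex zero set of \eqref{eq:NG}. So it contains a
$d$-dimensional germ $\widehat\sY$, at a point above $\iota(q)$, that maps into
$\sY_q$. On $\widehat\sY$ consider the map
\[
w=\Bigl(f_0(z),\frac{f_1(z)}{a_1},\dots,\frac{f_{r-1}(z)}{a_{r-1}},
\frac{f_r(z)}{a_r+\tau}\Bigr),\qquad \zeta=\bar f(\xi),\qquad z',\qquad \xi' .
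\]
It is finite because $F$ is. Its image lies in $\sT\times\C^{2(n-r-1)}$, where
$\sT=\{w_0\zeta_0=\dots=w_r\zeta_r\}$. The cone $\sT$ is irreducible of dimension
$r+2$. Indeed, each component has dimension at least $r+2$, the part where
$w_0\zeta_0=0$ has dimension $r+1$, and the rest is isomorphic to
$(\C\setminus\{0\})^{r+2}$. So the target germ is irreducible of dimension $d$, and
the map is onto. The preimage of the $n$-dimensional set
$\{\zeta=0,\ \xi'=\bar q'\}$ lies in $\{\xi=\bar q\}$. Hence $s_Y(q)=n$.
\end{proof}

The next lemma merges the components of a variety without changing its
Segre-degenerate points.

\begin{lemma}\label{lem:irr}
Let $N=(N_1,\dots,N_r)$ be a real-valued real-analytic germ at $0$ such that
$X=\{N=0\}$ has pure dimension $d=2n-r$ and $0\in X_{[n]}$. Suppose that
\begin{enumerate}[(a)]
\item the complex set $\Xi=\{N=0,\ \operatorname{rank}dN<r\}$ has dimension at most
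$d-1$;
\item the complex set $V=\{q:N(\cdot,\bar q)\equiv0\}$ has dimension at most
$d-n-1$.
\end{enumerate}
Then there is an irreducible germ $X'$ of pure dimension $d$ with
$X'_{[n]}=X_{[n]}$.
\end{lemma}

\begin{proof}
The set $\Xi'=\Xi\cup(V\times\C^n)\cup(\C^n\times V\cj)$ has codimension at least
$r+1$, and $r+1\le n$. Choose a complex linear subspace $\Pi\subset\C^{2n}$ of
dimension $r+1$ such that $\Pi\cap\Xi'=\{0\}$ as germs and
$\Pi\cap\sigma\Pi=\{0\}$. Enlarge $\Pi$ to an $n$-dimensional subspace transverse to
its image under $\sigma$, defined by linear forms $\ell_1,\dots,\ell_n$. Then
$\omega=\sum|\ell_j\circ\iota|^2$ is a positive definite quadratic form whose
complexification vanishes on $\Pi$.

Let $\fa\subset\C\{\xi\}$ be the ideal generated by the coefficients of $\omega N$,
expanded in powers of $z$. Its zero set is $V\cj$. Let
$\fa^\sigma\subset\C\{z\}$ be the conjugate ideal, and let $\Delta$ be the ideal
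generated by the $r\times r$ minors $\Delta_\alpha$ of $dN$. In $\C\{z,\xi\}$ put
\[
K=(\fa\fa^\sigma)^2,\qquad J=K\cdot\bigl((N)+\Delta^2\bigr).
\]
The zero set of $J$ is $\Xi'$. So the restriction to $\Pi$ of
$J\cdot I(\sigma\Pi)$ contains a power of the maximal ideal. Take coordinates
$u_0,\dots,u_r$ on $\Pi$ and large distinct primes $p_0,\dots,p_r$. Choose elements
of $J\cdot I(\sigma\Pi)$ that restrict to $u_j^{p_j}-u_0^{p_0}$, $1\le j\le r$, and add
to each its conjugate, which vanishes on $\Pi$. We obtain real functions
$R_j\in J$ with these restrictions. Put
\[
N'=\omega N+R,\qquad X'=\{N'=0\},
\]
and let $\sX'$ be the complex zero set of $N'$.

\emph{The germ $\sX'$ is irreducible of dimension $d$.} The set $\sX'\cap\Pi$ is
$\Gamma=\{u_0^{p_0}=\dots=u_r^{p_r}\}$. By the Chinese remainder theorem, $\Gamma$ is
the irreducible curve $u_j=t^{p_0\cdots p_r/p_j}$. The rank of $dN'$ is $r$ along
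$\Gamma\setminus\{0\}$. Each component of $\sX'$ has dimension at least $2n-r$, so it
meets $\Pi$ in positive dimension and contains $\Gamma$. As $\sX'$ is a
$d$-dimensional manifold along $\Gamma\setminus\{0\}$, there is only one component.

\emph{Comparison of $X'$ with $X$.} We use Tougeron's argument \cite{Tougeron}, in
real coordinates $x$. By Cramer's rule there are analytic matrices $M_\alpha$ with
$dN\,M_\alpha=\Delta_\alpha I$. Write $N(x+u)=N(x)+dN(x)u+Q(x,u)[u,u]$ with $Q$
bilinear. For $y_{\alpha\beta}\in\R^r$ put $v_\beta=\sum_\alpha M_\alpha y_{\alpha\beta}$
and $u=\sum_\beta\Delta_\beta v_\beta$. Then
\[
N(x+u)=N(x)+\sum\Delta_\alpha\Delta_\beta\bigl(y_{\alpha\beta}+Q(x,u)[v_\alpha,v_\beta]\bigr).
\]
The implicit function theorem gives an analytic map $u(x,h)$ with $u(x,0)=0$ and
$N\bigl(x+u(x,h)\bigr)=N(x)+\sum\Delta_\alpha\Delta_\beta h_{\alpha\beta}$.

Write $R=AN+\sum\Delta_\alpha\Delta_\beta k_{\alpha\beta}$, where the matrix $A$ and
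the vectors $k_{\alpha\beta}$ have real entries in $K$. These entries vanish to
order at least four. So $\omega I+A$ is invertible off $0$, and
$h_{\alpha\beta}=(\omega I+A)^{-1}k_{\alpha\beta}$ is analytic off $0$ and extends to a
$C^1$ map with zero $1$-jet at $0$. Thus $\Phi(x)=x+u(x,h(x))$ is a $C^1$
diffeomorphism near $0$, analytic off $0$, and $N'=(\omega I+A)\,(N\circ\Phi)$.
Hence $X'=\Phi^{-1}(X)$ has pure dimension $d$. Its complexification at $0$ must be
$\sX'$, so $X'$ is irreducible.

The coefficients of $R$ in powers of $z$ lie in $\fa^2$. By Nakayama's lemma, those
of $N'$ generate $\fa$. So $N'(\cdot,\bar q)\equiv0$ exactly when $q\in V$. It follows
that $0\in X'_{[n]}$, and that $X'_{[n]}$, like $X_{[n]}$, is contained in $V$. If
$q\in V\setminus\{0\}$, then the complexification of $h$ near $\iota(q)$ vanishes on
$\{\xi=\bar q\}$. The complexification of $\Phi$ is therefore a local
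biholomorphism that fixes $\{\xi=\bar q\}$ pointwise and carries the
complexification of $(X',q)$ onto that of $(X,q)$. So $\Sigma_qX'=\Sigma_qX$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}(i)]
Let $f$ be adapted to a complex germ of dimension at most $d-n-1$ containing $S$.
Write $S$ as a finite union of sets $S^i$ of the kind treated in
Proposition~\ref{prop:top}. Construct $G^i$ and $Y^i$ for each of them, with the same
$a$. Put
\[
Y^0=\{N_1=\dots=N_{r-1}=\Re f_0=0\}.
\]
This set contains $V$. It has pure dimension $d$, being the preimage of a set of
pure dimension $d$ under the finite open map $F$. It has no Segre-degenerate point,
since $f_0(z)+\overline{f_0(q)}\not\equiv0$. Thus $X=Y^0\cup\bigcup Y^i$ has pure
dimension $d$, and $X_{[n]}=S$.

Let $N_r$ be the product of the distinct irreducible real factors of
$\Re f_0\cdot\prod G^i$. Then $X=\{N_1=\dots=N_r=0\}$, and $N_r$ does not depend on
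$a_1,\dots,a_{r-1}$. It remains to check (a) and (b) of Lemma~\ref{lem:irr}.

For (a), work first where $f_0\bar f_0\ne0$. The equations $N_1=\dots=N_{r-1}=0$
define a fiber of the map $(f_j\bar f_j/f_0\bar f_0)_{1\le j<r}$. For almost all
$(a_1,\dots,a_{r-1})$, this fiber is transverse to the regular part of the reduced
hypersurface $\{N_r=0\}$, and meets its singular part in dimension at most
$2n-2-(r-1)=d-1$. At a point of $\{N=0\}$ where $f_0\bar f_0=0$, we have
$f_j\bar f_j=0$ for $0\le j<r$, and also either $f_r\bar f_r=0$ or
$f_0(z)=\bar f_0(\xi)=0$. Since $(F,\bar F)$ is finite, these points form a set of
codimension $r+1$.

For (b), suppose $N(\cdot,\xi)\equiv0$. Then some $G^i(\cdot,\xi)\equiv0$. Evaluating
at a point where $f_0=0\ne f_r$ gives $\bar f_r(\xi)=0$. Evaluating at a point where
$f_0\neq0$ then gives $\bar f_0(\xi)=0$, because $a_r+\tau_\nu\ne0$. The equations
$N_j(\cdot,\xi)\equiv0$ now give $\bar f(\xi)=0$. So the set in (b) lies in
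$f^{-1}(0)$.
\end{proof}

\begin{remark}\label{rem:global}
Let $W\subset\C^n$ be pseudoconvex, let $V_0\subset W$ be a complex subvariety of
dimension at most $d-n-1$, and let $S\subset V_0$ be nonempty, closed and
semianalytic in $W$. Then $S=X_{[n]}$ for a $d$-dimensional real-analytic subvariety
$X$ of $W$.

Indeed, by Cartan's theorems there are $f_0,\dots,f_r$ holomorphic on $W$ that vanish
on $V_0$ and whose zero set $V$ has dimension $n-r-1$. Proposition~\ref{prop:top}
uses only the finiteness of $F$. Write $S$ as a union of sets $S^i$ as in that
proposition, in a locally finite family of neighborhoods $U_i$, where one of the
inequalities for $S^i$ defines a closed ball inside $U_i$. For small $\varepsilon$,
the set $Y^i\setminus V$ is relatively compact in $U_i$. Then
$X=V\cup\bigcup Y^i$ is as required.
\end{remark}

\section{Prescribing the sets $X_{[k]}$}\label{sec:flag}

Fix $k$ with $m<k<n$, and put
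\[
r=n-d+k\ge1,\qquad c=n-k\ge1 .
\]
Then $r+c=2n-d$ and $d-k-1=n-r-1$. We use $r$ equations to make the Segre variety
jump along a complex variety, and $c$ more to keep its dimension down to $k$.

\begin{prop}\label{prop:mid}
Let $Z$ be an irreducible real-analytic germ at $0$ of dimension $b\le d-2$,
contained in a complex germ of dimension at most $d-k-1$. Let
$M_0=\{z\in Z:g_1>0,\dots,g_l>0\}$, with the $g_j$ real-analytic. There are a
real-analytic function $\beta\ge0$, not identically zero on $Z$, and a
real-analytic germ $X$ of dimension at most $d$, such that for
$M=M_0\cap\{\beta>0\}$,
\begin{equation}\label{eq:goal}
k\le s_X\le\max\{k,s_Z\}\ \text{ on }\overline M,\qquad
s_X\le\max\{m,s_Z\}\ \text{ off }\overline M .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: setup.} The smallest complex germ $V_0$ containing $Z$ is
irreducible. Let $f=(f_0,\dots,f_r)$ be adapted to it. Then
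$df_0\wedge\dots\wedge df_r$ does not vanish identically on $Z$. So
$(f(z),\bar f(\xi))$ is a submersion of $\C^{2n}$ at the generic point of the
complexification $\sZ$ of $Z$. Put
\[
\sC=\{f_i(z)\bar f_j(\xi)=f_j(z)\bar f_i(\xi)\text{ for all }i,j\},\qquad
\sC^\circ=\sC\cap\{\bar f_0(\xi)\ne0\}.
\]
Each fiber of $\pi$ on $\sC^\circ$ is the preimage of a line under $f$. So
$\fd\sC^\circ\le n-r$ and $\dim\sC^\circ\le2n-r$.

If $c\ge2$, let $\tZ$ be the normalization of $\sZ$. Choose real generators
$t_1,\dots,t_L$ of its local ring over that of $\sZ$, vanishing at the base point.
They embed $\tZ$ as a germ at $0$ in $\C^{2n}\times\C^L$, invariant under
$(x,t)\mapsto(\sigma x,\bar t)$. If $c=1$, put $\tZ=\sZ$ and $L=0$. Subsets of
$\C^{2n}$ are tacitly pulled back to $\C^{2n}\times\C^L$.

\emph{Step 2: all but one of the cutting equations.} Let $\phi_i$ be real generators
of the ideal of $\tZ$. Choose successively $\rho_1,\dots,\rho_{L+c-1}$ of the form
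$\sum a_i\phi_i$, where the $a_i$ are generic real polynomials of large degree in the
real coordinates of $\C^n\times\R^L$. Put $\sW=\{\rho=0\}\supset\tZ$ and
$\sW^\circ=\sW\setminus\tZ$. Repeated use of Lemma~\ref{lem:cut}, off $\tZ$, gives the
following.
\begin{enumerate}[(W1)]
\item The projection $\sW\to\C^{2n}$ has discrete fibers. After shrinking, it is
finite.
\item $\fd\sW^\circ\le k+1$ and $\fd(\sW^\circ\cap\{f_0(z)=0\})\le k$.
\item $\dim(\sW^\circ\cap\sC^\circ)\le d+1$ and $\fd(\sW^\circ\cap\sC^\circ)\le m+1$.
\item $\sW\cap(\sZ\times\C^L)$ is the union of $\tZ$ and a set of dimension less than
$b$.
\end{enumerate}
In (W4), the lemma gives the bound $\max\{b-c+1,0\}$, which suffices if $c\ge2$ and
$b\ge1$. In the other cases $L=0$ and there is nothing to prove. We also require:
\begin{enumerate}
\item[(W5)] The differentials of
$\Im f_0,\dots,\Im f_r,\Re f_0,\Re f_1,\rho_1,\dots,\rho_{L+c-1}$ are independent at
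the generic point of $\tZ$.
\end{enumerate}
To arrange this, fix a regular point of $\tZ$ at which $(f,\bar f)$ is a submersion.
The listed functions vanish on $\tZ$, and there are $2n-d+L+2\le2n+L-b$ of them. The
$d\phi_i$ span the conormal space, which has dimension $2n+L-b$. So independence at
that point excludes only a null set of choices at each step.

Choose a holomorphic germ $\beta_1$, not identically zero on $\sZ$, that vanishes on
$\sZ\sing$ and on the images of the exceptional sets in (W4) and (W5). Put
$\beta=|\beta_1\circ\iota|^2$ and append $\beta$ to the list of the $g_j$. Above each
point of $M$ there is now exactly one point of $\sW$. It is a real regular point of
$\tZ$ at which (W5) holds. Let $\widetilde M$ be the set of these points.

\emph{Step 3: the last equation.} Let $B$ be the sum of the squares of real
generators of the ideal of $Z$. Scale the $g_j$ so that $|g_j|\le1$, and put
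$\delta=\prod g_j$. Apply the \L ojasiewicz inequality to $B$ on the real-analytic set
$\{(z,t)\in\C^n\times\C^L:(\iota(z),t)\in\sW\}$. Each of its points $(z,t)$ near $0$
is within $CB(z)^\alpha$ of one of its points $(z^*,t^*)$ with $z^*\in Z$. Fix an
integer $\nu\ge1/\alpha$ and a small $\varepsilon>0$. Suppose that
\begin{equation}\label{eq:horn}
g_j(z)\ge0\ \text{ for all }j,\qquad 0<B(z)\le\varepsilon\delta(z)^\nu .
\end{equation}
Then $\delta(z)>0$, and
$|g_j(z)-g_j(z^*)|\le C'\varepsilon^\alpha\delta(z)<g_j(z)$. So $z^*\in M$, and
$(\iota(z^*),t^*)\in\widetilde M$.

Let $\gamma=\kappa\,\bigl((g_j)_j,\ \varepsilon\delta^\nu-B\bigr)$, with $\kappa>0$ so
small that the roots of the polynomial $P(\gamma,\cdot)$ of Lemma~\ref{lem:pecker}
have modulus at most $\frac14$. For a real polynomial $a$ with $|a-1|<\frac14$, put
\[
\sA=\bigl\{(x,t,\tau):\ (x,t)\in\sW,\ x\in\sC,\ P(\gamma(x),\tau)=0,\
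\Re f_0=(a+\tau)B\bigr\}.
\]
Here $\Re f_0$ stands for $\frac12(f_0(z)+\bar f_0(\xi))$. By (W2), (W3) and
Lemma~\ref{lem:cut}, we can choose $a$ so that
\begin{equation}\label{eq:A}
\fd(\sA\cap\{B\ne0\})\le k,\quad
\dim(\sA\cap\sC^\circ\cap\{B\ne0\})\le d,\quad
\fd(\sA\cap\sC^\circ\cap\{B\ne0\})\le m .
\end{equation}
The projection $\sA\to\C^{2n}$ is finite. Let $X$ be the set of $z$ such that
$\iota(z)$ is in its image. Then $X$ is real-analytic and contains $Z$.

\emph{Step 4: upper bounds.} Let $z\in X\setminus Z$, with a point $(\iota(z),t,\tau)$
of $\sA$ above it. Then $B(z)>0$, so $\tau$ is real. Hence \eqref{eq:horn} holds by
Lemma~\ref{lem:pecker}, and $\Re f_0(z)\ne0$. By \eqref{eq:A}, $\dim_zX\le d$ and
$s_X(z)\le m$. By Step 3, as $z$ tends to a point $q\in Z$, the points $(\iota(z),t)$
accumulate only on the closure of $\widetilde M$. In particular $X=Z$ near each point
of $Z\setminus\overline M$. This proves that $\dim X\le d$ and gives the bound off
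$\overline M$.

Let $q\in\overline M$. The germ $\sX_q$ is contained in the union of $\sZ_q$ and the
images of the germs of $\sA$ at points $(y,\tau)$, where $y$ lies above $\iota(q)$ and
in the closure of $\widetilde M$. Split the fiber $\{\xi=\bar q\}$ of such a germ into
three parts.
\begin{itemize}
\item The part where $B\ne0$ has dimension at most $k$, by \eqref{eq:A}.
\item On the part above $\sW^\circ$ where $B=0$, we have $f_0(z)=0$, since $f_0(q)=0$.
It has dimension at most $k$, by (W2).
\item The part above $\tZ$ has dimension at most $\fd_y\tZ$.
\end{itemize}
If $c=1$, then $\fd_y\tZ\le\dim V_0<k$. If $c\ge2$, the germ $(\tZ,y)$ is irreducible,
and $\widetilde M$ is a totally real manifold of full dimension accumulating at $y$.
A holomorphic germ vanishing on $\iota(Z)$ near $\iota(q)$ therefore vanishes on
$(\tZ,y)$. So $(\tZ,y)$ maps finitely into $\sZ_q$, and $\fd_y\tZ\le s_Z(q)$. In both
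cases $s_X(q)\le\max\{k,s_Z(q)\}$.

\emph{Step 5: the lower bound.} Since $X_{[k]}$ is closed, it suffices to consider
$q\in M$. Let $(\iota(q),t_0)\in\widetilde M$. All components of $\gamma(q)$ are
positive, so $P(\gamma(z),\cdot)$ has a real root $\tau(z)$ that is analytic near $q$.
Near $(0,q,t_0)\in\R\times\C^n\times\R^L$, let $\widehat Y$ be the set of
$(\theta,z,t)$ satisfying
\[
\Im(e^{-i\theta}f_j)=0\quad(0\le j\le r),\qquad \Re f_0=(a+\tau(z))B,\qquad \rho=0 .
\]
The functions $f$, $B$ and the form $dB$ vanish at $q$. So by (W5), $\widehat Y$ is a
real-analytic manifold of dimension $1+2n+L-(r+1)-1-(L+c-1)=d$, on which
$(\theta,\Re f_1)$ is a submersion. It contains $(\theta,q,t_0)$ for all small
$\theta$. The projection to $z$ maps $\widehat Y$ into $X$, with discrete fibers where
$f_1\ne0$.

Analytic germs on $\widehat Y$ form an integral domain, so some irreducible component
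$\sY$ of $\sX_q$ contains the image of the germ $\widehat Y$. Then $\dim\sY=d$ and
$\sY\subset\sC$. Consider the meromorphic function $\lambda=f_1(z)/\bar f_1(\xi)$ on
$\sY$. On the image of $\widehat Y\cap\{f_1\neq0\}$ it equals $e^{2i\theta}$. For each
small $\theta$ there are such points arbitrarily near $\iota(q)$. So $\lambda$ has no
limit at $\iota(q)$, and it is not holomorphic on the normalization of the irreducible
germ $\sY$.

It therefore has a polar divisor $D$, of dimension $d-1$, through the base point. The
equations of $\sC$ give $\bar f_j(\xi)=f_j(z)/\lambda$. So $\bar f(\xi)=0$ at the
generic point of each component of $D$, and hence on $D$. Thus $\pi(D)$ lies in a
variety of dimension $d-k-1$. By (F2) and (F4), $s_X(q)\ge(d-1)-(d-k-1)=k$.
\end{proof}

\begin{proof}[Proof of the direct part of Theorem~\ref{thm:flag}]
Let $p=0$ and $T_k=S_k\setminus Z_{[k]}$, a semianalytic germ. For each $k>m$ we
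construct a germ $X^k$ of dimension at most $d$ satisfying \eqref{eq:goal} with $T_k$
in place of $M$. If $T_k$ is empty, take $X^k$ empty. If $k=n$, write
$\overline{T_n}$ as a finite union of sets as in Proposition~\ref{prop:top}, and take
the union of the resulting varieties.

Let $k<n$. At $q\in T_k$, the complexification of the Zariski closure of $(T_k,q)$ has
fiber dimension at most $s_Z(q)\le k-1$. By (B$_k$), it projects into a variety of
dimension at most $d-k-1$. So $\dim T_k\le d-2$, by (F2).

Write $T_k$ as a finite union of sets $\{z\in Z':g_1>0,\dots,g_l>0\}$, where each $Z'$
is an irreducible subgerm of the Zariski closure of $T_k$. Then $Z'\subset Z$, so
$s_{Z'}\le s_Z$. Proposition~\ref{prop:mid} applies to each of these sets. It leaves
over only the part in $Z'\cap\{\beta=0\}$, which has smaller dimension than $Z'$. We
repeat the procedure on what is left, and it ends after finitely many steps. Let $X^k$
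be the union of all the varieties obtained.

Let $X$ be the union of $Z$, all the $X^k$, and a real $d$-plane in general position
through $0$. Then $\dim X=d$. Let $k>m$. If $q\in S_k$, then $q\in Z_{[k]}$ or
$q\in T_k$, so $s_X(q)\ge k$. Conversely, suppose $s_X(q)\ge k$. By \eqref{eq:goal},
either $s_Z(q)\ge k$, or $q\in\overline{T_j}\subset S_j$ for some $j\ge k$. In both
cases $q\in S_k$, by (A) and the nesting of the flag.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:level}]
If $X$ exists, then near $p$ we have $S=X_{[k]}$ and
$X_{[k+1]}=E_k=\emptyset$. The conditions follow from Theorem~\ref{thm:bound}(i) and
$Z\subset X$. Conversely, put $S_j=S\cup Z_{[j]}$ for $m<j\le k$, and $S_j=\emptyset$
for $j>k$. This flag has Zariski closure $Z$ and satisfies (A) and all (B$_j$), and
$S_k=S$. Apply Theorem~\ref{thm:flag}.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:sharp}
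We show that the bound in Theorem~\ref{thm:bound}(ii) is attained. Let
$m<k\le\min\{n,d-1\}$. Take $S=\C^{d-k-1}$ if $2k\ge d-1$, and
$S=\C^k\times\R^{d-2k-1}\subset\C^{d-k-1}$ otherwise. In both cases $S$ is its own
Zariski closure, $s_S\le k$, and $\dim S=\min\{2(d-k-1),d-1\}$. By
Corollary~\ref{cor:level}, $S=X_{[k]}$ for some $X$ of dimension $d$, and
$E_k=\emptyset$.
\end{example}

\begin{example}
The condition $Z_{[k]}\subset S$ cannot be dropped from Corollary~\ref{cor:level}. Let
$S=\{z_1=z_2=0,\ \Re z_3\ge0\}\subset\C^3$. By the corollary, $S$ is the germ of
$\{s_X=2\}$ for some $X$ of dimension $4$. For $d=3$ and $k=1$, it again lies in a
complex variety of dimension $d-k-1$. But it is not the germ of $\{s_X=1\}$, because
$X$ would contain the whole $z_3$-axis, and $s_X\geq1$ there.
\end{example}

\begin{example}\label{ex:notnec}
Condition (B$_k$) can fail at a point of $X_{[k+1]}$, even for a submanifold. Let
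\[
X=\{(u,x,x\bar u,xe^{\bar u},v,|v|^2):u,v\in\C,\ x\in\R\}\subset\C^6,
\]
so that $d=5$ and $m=0$. Complexifying the parametrization gives
$X_{[1]}=\{x=0\}\cup\{v=0\}$ and $X_{[2]}=\{x=v=0\}$. Thus $Z=X_{[1]}$. The part
$\{v=0,\ x\ne0\}$ of $Z$ is totally real, so it lies in $X_{[1]}\setminus Z_{[1]}$.

If a holomorphic germ $h$ at $0\in\C^4$ vanishes on this part, then
$h(u,x,x\eta,xe^\eta)\equiv0$. Expanding in powers of $x$ and using the algebraic
independence of $\eta$ and $e^\eta$ gives $h=0$, as in Osgood's example. So every
complex germ at $0$ containing $X_{[1]}\setminus Z_{[1]}$ has dimension at least $4$,
whereas $d-k-1=3$.
\end{example}

\begin{example}\label{ex:notsuff}
Condition (A) and the conclusions of Theorem~\ref{thm:bound} do not suffice for a
semianalytic flag to occur. Let $n=d=7$, so that $m=0$, and let
\[
Z=\{(u,v,x,x\bar u,xe^{\bar u},x\bar v,xe^{\bar v}):u,v\in\C,\ x\in\R\}.
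\]
This $5$-dimensional manifold is totally real where $x\ne0$, and
$Z_{[1]}=Z_{[2]}=\C^2\times\{0\}$, while $Z_{[3]}=\emptyset$. Put $S_1=Z$,
$S_2=\C^2\times\{0\}$, and $S_3=\emptyset$. Then (A) holds. Near each point of
$S_k\setminus S_{k+1}$, the set $S_k$ lies in a complex manifold of dimension at most
$d-k-1$. We claim that no $X$ of dimension $7$ has $X_{[1]}=S_1$ and
$X_{[3]}=\emptyset$ near $0$.

Suppose otherwise. By Lemma~\ref{lem:D}, there is an irreducible germ
$\sD\subset\sX_0$ with $\dim\sD\le6$ and $\fd\sD\ge1$ that contains the
complexification $\sZ$ of $Z$. Where $\xi_3\ne0$, the map $\pi$ immerses $\sZ$ into
\[
O=\{\xi_3\ne0,\ \xi_5=\xi_3e^{\xi_4/\xi_3},\ \xi_7=\xi_3e^{\xi_6/\xi_3}\}.
\]
The set $\sD\cap\pi^{-1}(O)$ contains $\sZ\cap\{\xi_3\neq0\}$ and has fibers of positive
dimension. It cannot coincide with $\sZ$ near any point, so it has dimension $6$. Thus
$\dim\sD=6$, and the equations of $O$ hold on all of $\sD\cap\{\xi_3\ne0\}$.

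On the normalization of $\sD$, both $\xi_4/\xi_3$ and its exponential are meromorphic.
So $\xi_4/\xi_3$ has no poles and is holomorphic. The same is true of $\xi_6/\xi_3$.
Hence $\xi_4,\dots,\xi_7$ are holomorphic multiples of $\xi_3$, and $\pi$ maps the
$5$-dimensional set $\{\xi_3=0\}$ into $\C^2\times\{0\}$. By (F2), $s_X(0)\ge3$, a
contradiction.
\end{example}

\end{document}
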